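\documentclass[12pt]{amsart}
\usepackage{amssymb,amsmath,amsthm,fullpage}
\numberwithin{equation}{section}
\newcommand{\bbK}{\mathbb{K}}
\newcommand{\bbC}{\mathbb{C}}
\newcommand{\bbZ}{\mathbb{Z}}
\newcommand{\calT}{\mathcal{T}}
\newcommand{\calS}{\mathcal{S}}
\newcommand{\bi}{\mathbf{i}}
\newcommand{\bj}{\mathbf{j}}
\newcommand{\SU}{\mathrm{SU}}
\newcommand{\GL}{\mathrm{GL}}
\DeclareMathOperator{\tr}{tr}
\DeclareMathOperator{\tp}{top}
\DeclareMathOperator{\ad}{ad}
\DeclareMathOperator*{\Res}{Res}
\theoremstyle{plain}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{corollary}[theorem]{Corollary}

\title[Macdonald theory for the necklace quiver]
{Macdonald theory for the necklace quiver and matrix elements of $\SU(n)\times\SU(n)$}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

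\begin{abstract}
In Part 1 we extend the theory of Macdonald polynomials from one set of $n$ variables to $m$ sets arranged in a cycle, with $m+1$ free parameters. We diagonalize a complete family of commuting $q$-difference operators which contains the Hamiltonians of the quantum trigonometric spin Ruijsenaars--Schneider model of the necklace quiver. The eigenfunctions form a basis of the multisymmetric Laurent polynomials, labeled by cyclically interlacing sequences. They are self-dual, they satisfy explicit Pieri rules, and they are biorthogonal with norms given by a product formula. The duality comes from double affine Hecke algebras of unbounded rank in which $q$ and $t$ have changed roles.

In Part 2 we take $m=2$. For all $n$ and $k$, the matrix-valued spherical functions of $\SU(n)\times\SU(n)$ of type $S^k(\bbC^n)$ are limits of this single scalar family, in which $k$ has become a continuous parameter.
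\end{abstract}

\maketitle
\tableofcontents

\section{Introduction}

\subsection{Motivation and history}
The zonal spherical functions of a compact symmetric space belong to much larger families. Varying the root multiplicities gives the Heckman--Opdam polynomials, and one more parameter $q$ gives the Macdonald polynomials. At this last level there is a symmetry that cannot be seen on the group: the variable and the degree can be interchanged. This duality turns the difference equations into recurrence relations, and these determine the norms, see \cite[Ch.~VI]{Mac} and \cite{Ch,Mac2}.

Much less is known for matrix-valued spherical functions. Koelink, van Pruijssen and Rom\'an \cite{KvPR} studied the pair $(\SU(n)\times\SU(n),\mathrm{diag}\,\SU(n))$ with the $K$-type $S^k(\bbC^n)$; our $n$ is their $n+1$. They obtained multivariable orthogonal polynomials with values in the matrices of size $\binom{n+k-1}{k}$. These are eigenfunctions of two Casimir operators whose difference has order one. In \cite[\S1.3]{KvPR} they ask whether Cherednik's method applies to these functions, whether they are connected to an integrable system, and whether they admit further parameters and a quantum analogue. For $n=2$ a free parameter was found in \cite{KRR} and a $q$-analogue in \cite{AKR}. In higher rank some small $K$-types have been matched with parabolically symmetrized Heckman--Opdam and Macdonald polynomials of the same rank \cite{vP,Sch,MS}. Such polynomials have at most $n!$ components, so they cannot account for all $k$.

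A second problem comes from integrable systems. Arutyunov, Hardi and Klabbers \cite{AHK} quantized the trigonometric spin Ruijsenaars--Schneider model of Krichever and Zabrodin \cite{KZ} by means of the Coulomb branch of the necklace, or cyclic, quiver. For $n$ particles with $m$ spin states the Hamiltonians are scalar $q$-difference operators in $m$ sets of $n$ variables. For $m=1$ they are Macdonald's operators. For $m>1$ the spectral problem is left open in \cite[\S7]{AHK}.

\subsection{Results}
We solve this spectral problem in polynomials, and we show that the solution contains the functions of \cite{KvPR}.

In Part 1 we consider sets of variables $x^1,\dots,x^m$ of size $n$. We close the cycle by $x^{m+1}=tx^1$ and we fix the ratios $\tau_a=\prod_ix_i^a/x_i^1$. In \eqref{eq:D} we define difference operators $D^b_r$ for $1\le b\le m$ and $1\le r\le n$. The $D_r^1$ are the Hamiltonians just mentioned, and the others resolve their degeneracy. The labels are tuples $\lambda=(\lambda^1,\dots,\lambda^m)$ of vectors in $\bbZ^n$ with a common sum, such that
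\begin{equation}\label{eq:chain}
\lambda^1_1\ge\lambda^2_1\ge\dots\ge\lambda^m_1\ge\lambda^1_2\ge\lambda^2_2\ge\dots\ge\lambda^m_{n-1}\ge\lambda^1_n .
\end{equation}
To each label belongs a point $\xi_\lambda=(\xi^1_\lambda,\dots,\xi^m_\lambda)$, where
\begin{equation}\label{eq:xi}
\xi^a_\lambda=(q^{\lambda^a_1}t^{n-1},\dots,q^{\lambda^a_{n-1}}t,\;q^{\lambda^a_n}\tau_a).
\end{equation}
Theorems \ref{thm:duality} and \ref{thm:higher} give a basis $(P_\lambda)$ of the Laurent polynomials that are symmetric in each $x^a$, with
\[
D^b_rP_\lambda=e_r(\xi^b_\lambda)P_\lambda,\qquad P_\lambda(\xi_0)=1,\qquad P_\lambda(\xi_\mu)=P_\mu(\xi_\lambda).
\]
They also give an explicit raising operator and a Pieri rule for each elementary symmetric function $e_r(x^b)$. Theorem \ref{thm:norm} shows that the $P_\lambda$ are biorthogonal for the weight
\begin{equation}\label{eq:Delta}
\Delta(x)=\prod_{a=1}^m\frac{\prod_{i\ne j}(x^a_i/x^a_j;q)_\infty}{\prod_{i,j}(x^{a+1}_i/x^a_j;q)_\infty},
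\end{equation}
and it evaluates all norms. For $m=1$ these are the classical theorems on Macdonald polynomials.

The usual construction by triangularity does not carry over directly. Already for $m=2$ the eigenfunctions of degree one are not triangular in the monomials, see Section \ref{sec:examples}. We therefore establish the duality first and derive everything else from it, including existence and completeness. For this we specialize the parameters to powers of $q$ and fill the gaps between $x^{a+1}$ and $x^a$ with geometric progressions. On these configurations $D_1^b-D_1^{b+1}$ becomes a sum of Cherednik operators in a large number of variables, with Hecke parameter $q$. Cherednik's duality then gives a polynomial identity on a Zariski dense set of parameters.

In Part 2 we take $m=2$, $\tau_2=q^{-k}$ and $t=q^\kappa$. Restriction to $x^2=q^{-\rho}x^1$, where $\rho$ runs over the compositions of $k$, turns $P_\lambda$ into a vector of length $\binom{n+k-1}{k}$. By Theorem \ref{thm:limit} this vector has a limit as $q\to1$, and for $\kappa=1$ the limit is a spherical function of \cite{KvPR}. Thus Cherednik's method does apply to these functions, but through algebras of a different rank.

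Several ingredients have a history. Large commuting families of operators of the shape \eqref{eq:D} come from shuffle algebras, by work of Feigin and Tsymbaliuk \cite{FT,Ts}. They also occur as transfer matrices in the work of Maruyoshi, Ota and Yagi \cite{MOY}. We therefore claim no novelty for the commutativity. Our proof of it is a polynomial form of the transfer matrix method of \cite{Has,AHZ}. The closest earlier result on duality is the symmetry identity of Etingof and Varchenko \cite{EV} for traces of products of intertwiners, where the labels of the finite-dimensional modules are discrete. Restriction to geometric progressions is familiar from \cite{FJMM,SV}, and polynomials that are symmetric in blocks are studied in \cite{La,Sch}. The passage from duality to Pieri rules and norms is due to Koornwinder and Macdonald \cite[\S VI.6]{Mac}. The weight \eqref{eq:Delta} is a cyclic product of integrands of Gustafson's type \cite{Gus}.

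\subsection{Outlook}
Our pairing is bilinear, like the one for nonsymmetric Macdonald polynomials. We make no claim about positivity, about a positive matrix weight at $\tau_2=q^{-k}$, or about spectral theory in a Hilbert space. The parameters in Part 1 are generic. We also do not decide how the $P_\lambda$ relate to wreath Macdonald polynomials, which are suggested as eigenstates in \cite[\S7]{AHK}.

\part{Macdonald theory for the necklace quiver}

\section{Difference operators}

Fix $n\ge2$ and $m\ge1$. Let $\bbK=\mathbb{Q}(q,t,\tau_2,\dots,\tau_m)$ and put $\tau_1=1$, $\tau_{m+1}=t^n$. Let $\calT$ be the variety of all $x=(x^1,\dots,x^m)$, where $x^a=(x^a_1,\dots,x^a_n)$ has nonzero entries and
\[
e_n(x^a)=\tau_ae_n(x^1).
\]
Throughout, $x^{m+1}=tx^1$. Let $R$ be the algebra of regular functions on $\calT$ that are symmetric in each $x^a$. Let $R^+$ be the polynomial subalgebra generated by $e_n(x^1)$ and the $e_r(x^a)$ with $1\le r<n$. Then $R=R^+[e_n(x^1)^{-1}]$, and both algebras are graded by total degree.

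An \emph{$r$-shift} is a tuple $I=(I_1,\dots,I_m)$ of $r$-element subsets of $\{1,\dots,n\}$. We put $I_{m+1}=I_1$ and write $I^c$ for the tuple of complements. A $1$-shift is written $\bi=(i_1,\dots,i_m)$. The point $q^Ix\in\calT$ is obtained by multiplying each $x^a_i$ with $i\in I_a$ by $q$. Define
\[
A_I(x)=\prod_{a=1}^m\frac{\prod_{i\in I_{a+1},\,j\notin I_a}(1-x^{a+1}_i/x^a_j)}{\prod_{i\in I_a,\,j\notin I_a}(1-x^a_i/x^a_j)},
\qquad
d^b_I(x)=\frac{\prod_{i\in I_b}x^b_i}{\prod_{i\in I_1}x^1_i},
\]
and, summing over all $r$-shifts,
\begin{equation}\label{eq:D}
(D^b_rf)(x)=t^{\binom r2}\sum_I d^b_I(x)A_I(x)f(q^Ix).
\end{equation}
For $b=m+1$ this gives $D^{m+1}_1=tD^1_1$. After rescaling the variables and inverting $q$ and $t$, the operator $D^1_r$ is a constant multiple of the Hamiltonian $S^-[r]$ of \cite[\S4]{AHK}. The ratios $e_n(x^a)/e_n(x^1)$ commute with these Hamiltonians, which is why we fix them.

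\subsection{A trace formula}
Let $W$ be a finite-dimensional space of polynomials that is stable under $G\colon p(y)\mapsto p(ty)$. Suppose that for each $a$ restriction to a finite set $Z_a$ identifies $W$ with the functions on $Z_a$, and let $(\ell^a_z)_{z\in Z_a}$ be the Lagrange basis. Multiplication by a function $\phi$ on $Z_a$ becomes the operator $M_a(\phi)p=\sum_z\phi(z)p(z)\ell^a_z$ on $W$. Hence
\begin{equation}\label{eq:lagrange}
\tr_W\bigl(GM_m(\phi_m)\cdots M_1(\phi_1)\bigr)=\sum_{z_1,\dots,z_m}\prod_{a=1}^m\phi_a(z_a)\,\ell^a_{z_a}(z_{a+1}),\qquad z_{m+1}=tz_1 .
\end{equation}

Let $\calS_r$ be the space of symmetric polynomials in $y_1,\dots,y_r$ of degree at most $n-r$ in each variable. Given $x_1,\dots,x_n$, its Lagrange basis for the points $x_J=(x_j)_{j\in J}$, $|J|=r$, consists of
\[
h_J(y;x)=\prod_{j\notin J}\frac{\prod_{l=1}^r(y_l-x_j)}{\prod_{i\in J}(x_i-x_j)} .
\]
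Note that $A_I=\prod_ah_{I_a}(x^{a+1}_{I_{a+1}};x^a)$.

Let $V$ be the space of polynomials in one variable of degree less than $n$. Put $E_a(y)=\prod_i(y-x^a_i)$, and let $C_a$ be multiplication by $y$ modulo $E_a$ on $V$. If $\tp(p)$ denotes the coefficient of $y^{n-1}$, then
\begin{equation}\label{eq:companion}
C_ap=yp-\tp(p)E_a,\qquad GC_{m+1}=tC_1G .
\end{equation}
Multiplication by the Vandermonde determinant identifies $\calS_r$ with $\bigwedge^rV$. On this space $M_a(\phi)$, for symmetric $\phi$, is the restriction of $\phi(C_a\otimes1\otimes\cdots,\ \dots,\ \cdots\otimes1\otimes C_a)$.

Now let $f=\prod_af_a(x^a)$ with symmetric polynomials $f_a$. Let $F_a(y)$ be obtained from $f_a$ by replacing each power sum $p_j(x^a)$ by $p_j(x^a)+(q^j-1)p_j(y)$. Then $F_a(x^a_J)=f_a(q^Jx^a)$. In \eqref{eq:lagrange} the Vandermonde determinants telescope to $t^{\binom r2}$. With $\Pi=y_1\cdots y_r$ we obtain
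\begin{equation}\label{eq:trace}
D^b_rf=\tr_{\bigwedge^rV}\bigl(G\,M_m(F_m)\cdots M_b(F_b\Pi)\cdots M_1(F_1\Pi^{-1})\bigr).
\end{equation}
For $b=1$ the two extra factors cancel.

\begin{lemma}\label{lem:poly}
The operators $D^b_r$ preserve $R$ and its grading. The $D^b_1$ preserve $R^+$, and their matrix entries in the basis of monomials in the generators are Laurent polynomials in the parameters. On symmetric polynomials in a single $x^c$ the operator $D^1_1$ acts as Macdonald's operator.
\end{lemma}

\begin{proof}
The entries of $C_a^{\pm1}$ lie in $R$, and $D^b_r\,e_n(x^1)=q^re_n(x^1)D^b_r$ as operators. So the first statement follows from \eqref{eq:trace}. By \eqref{eq:companion} and cyclicity of the trace,
\[
D^b_1f=t\,\tr_V\bigl(GC_{m+1}^{-1}F_m(C_m)\cdots F_b(C_b)C_b\cdots F_1(C_1)\bigr).
\]
After expansion, $C_{m+1}^{-1}$ is followed in every term by some $C_a$. The operator $C_{m+1}^{-1}C_a$ fixes $1,\dots,y^{n-2}$ and sends $y^{n-1}$ to $y^{n-1}+(\tau_at^{-n}E_{m+1}-E_a)/y$. Its entries lie in $R^+$, which proves the second statement. Finally, if $f$ depends only on $x^c$, then $D_1^1f=\tr_V(GF_c(C_c))$, and this is the formula for $m=1$.
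\end{proof}

\subsection{Commutativity}
We use the Demazure--Lusztig operators
\begin{equation}\label{eq:DL}
T_l=q+\frac{qy_l-y_{l+1}}{y_l-y_{l+1}}(s_l-1),
\end{equation}
where $s_l$ interchanges $y_l$ and $y_{l+1}$. They satisfy the braid relations, $(T_l-q)(T_l+1)=0$ and $T_ly_lT_l=qy_{l+1}$. They commute with $G$ and with multiplication by functions symmetric in $y_l,y_{l+1}$. The $q$-eigenvectors of $T_l$ are the polynomials symmetric in $y_l,y_{l+1}$, and the $(-1)$-eigenvectors are their products with $qy_l-y_{l+1}$.

\begin{proposition}\label{prop:commute}
We have $D^b_rD^c_1=D^c_1D^b_r$ for all $b,c,r$.
\end{proposition}

\begin{proof}
Put $p=r+1$. Let $Z_a$ be the set of the $n^p$ sequences $(y_1,\dots,y_p)$ formed as follows. Choose an entry $y_1$ of $x^a$ and multiply it by $q$, choose an entry $y_2$ of the result and multiply it by $q$, and so on. Iterated Lagrange interpolation identifies $V^{\otimes p}$ with the functions on $Z_a$.

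If $y\in Z_a$, then $y_l\ne y_{l+1}$. Moreover, either $s_ly\in Z_a$, or $y_{l+1}=qy_l$ and the coefficient of $s_l$ in \eqref{eq:DL} vanishes. So $T_l$ descends to functions on $Z_a$. It also preserves $V^{\otimes p}$. Therefore the same operators $T_l$ on $V^{\otimes p}$ satisfy the above relations with the $M_a(y_j)$, for every $a$.

The joint $(-1)$-eigenspace of $T_1,\dots,T_{r-1}$ is $W=\omega\,\calS_r\otimes V$, where $\omega=\prod_{j<l\le r}(qy_j-y_l)$. It has the Lagrange basis
\[
\frac{\omega(y)}{\omega(x^a_J)}\,h_J(y_1,\dots,y_r;x^a)\,h_{\{j\}}(y_p;q^Jx^a)
\]
for the points $(x^a_J,(q^Jx^a)_j)$ of $Z_a$. Take $f$ and $F_a$ as before, now with $p$ variables $y$, and put $\Pi=y_1\cdots y_p$. By \eqref{eq:lagrange} we have $D^b_rD^c_1f=\tr_W\mathcal O$. Here $\mathcal O$ is the product $GM_m(F_m)\cdots M_1(F_1\Pi^{-1})$ with $M_b(\Pi/y_p)$ inserted at position $b$ and $M_c(y_p)$ inserted at position $c$. In the same way $D^c_1D^b_rf=\tr_{W'}\mathcal O'$. Here $W'$ is the joint $(-1)$-eigenspace of $T_2,\dots,T_r$, and the insertions are $M_b(\Pi/y_1)$ and $M_c(y_1)$.

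By the braid relations both $U=T_1\cdots T_r$ and $U'=q^rT_1^{-1}\cdots T_r^{-1}$ map $W$ isomorphically onto $W'$. They commute with $G$ and with all symmetric factors. The relation $T_ly_lT_l=qy_{l+1}$ gives
\[
U'y_p=y_1U,\qquad U\,(\Pi/y_p)=(\Pi/y_1)\,U' .
\]
Hence $U\mathcal O=\mathcal O'U$ if $b\ge c$, and $U'\mathcal O=\mathcal O'U'$ if $b<c$. The two traces agree.
\end{proof}

\subsection{Functions of degree one}
The elements $X_c=e_1(x^c)-e_1(x^{c+1})$, $1\le c\le m$, form a basis of the part of $R^+$ of degree one. Put
\[
D^b(v)=\sum_{r=0}^n(-1)^rv^{n-r}D^b_r,\qquad \chi_b(v)=(v-\tau_b)\prod_{j=1}^{n-1}(v-t^j).
\]

\begin{lemma}\label{lem:linear}
We have $D^b(v)1=\chi_b(v)$. In degree one, $D^b(v)$ acts by the scalar $\chi_b(v)\frac{v-q\tau_b}{v-\tau_b}$ on the span of $X_1,\dots,X_{b-1}$, and by the scalar $\chi_b(v)\frac{v-qt^{n-1}}{v-t^{n-1}}$ on the quotient.
\end{lemma}

\begin{proof}
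Put $M=GC_bC_1^{-1}$. The operator $C_bC_1^{-1}$ fixes $y,\dots,y^{n-1}$ and sends $1$ to $1+(E_b-E_1)/E_1(0)$, whose constant term is $\tau_b$. So \eqref{eq:trace} gives $D^b(v)1=\det(v-M)=\chi_b(v)$.

For $f=e_1(x^c)$ we have $F_c=f+(q-1)\sum_ly_l$. Differentiating the determinant gives
\[
D^b(v)e_1(x^c)=\chi_b(v)\Bigl(e_1(x^c)-(q-1)\tr\bigl((v-M)^{-1}N_c\bigr)\Bigr),
\]
where $N_c=GC_bC_cC_1^{-1}$ for $c\le b$ and $N_c=GC_cC_bC_1^{-1}$ for $c\ge b$. By \eqref{eq:companion} this also holds for $c=m+1$. Furthermore $(C_c-C_{c+1})p=\tp(p)\eta_c$, where $\eta_c=E_{c+1}-E_c$ and $\tp(\eta_c)=X_c$. Put $\phi(z)=z/(v-z)$.

If $c<b$, then
\[
\tr\bigl((v-M)^{-1}(N_c-N_{c+1})\bigr)=\tp\bigl(C_1^{-1}\phi(M)C_1\eta_c\bigr)=\phi(\tau_b)X_c,
\]
because $\tp(C_1^{-1}p)=-p(0)/E_1(0)$ and $(Mp)(0)=\tau_bp(0)$.

If $c\ge b$, the same trace equals $\tp\bigl(\phi(C_bC_1^{-1}G)\eta_c\bigr)$. By the description of $C_bC_1^{-1}$ this is $\phi(t^{n-1})X_c$ plus a multiple of
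\[
\frac{\eta_c(0)}{E_1(0)}\tp(E_b-E_1)=(\tau_{c+1}-\tau_c)(X_1+\dots+X_{b-1}),
\]
with a coefficient independent of $x$. Since $1-(q-1)\phi(z)=(v-qz)/(v-z)$, the lemma follows.
\end{proof}

\section{The double affine Hecke algebra}

\subsection{Spectral points}
Let $L$ be the set of labels \eqref{eq:chain}, and let $|\lambda|$ be the common sum of the $\lambda^a$. We call the entries that appear in \eqref{eq:chain} the \emph{chain} of $\lambda$. The other entries $\lambda^a_n$, $a\ge2$, are determined by the chain. Let $L^+$ be the subset where $\lambda^1_n\ge0$. The points \eqref{eq:xi} lie on $\calT$, and the $m$ functions $e_1(x^b)$ separate them. Let $\lambda+I$ be obtained by adding $1$ to each $\lambda^a_i$ with $i\in I_a$, so that $q^I\xi_\lambda=\xi_{\lambda+I}$.

\begin{lemma}\label{lem:points}
\begin{enumerate}
\item For $\lambda\in L$ we have $A_I(\xi_\lambda)\ne0$ if and only if $\lambda+I\in L$.
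\item Every nonzero element of $L^+$ has the form $\lambda+\bi$ with $\lambda\in L^+$.
\item The number of $\lambda\in L^+$ with $|\lambda|=d$ is the dimension of the part of $R^+$ of degree $d$.
\end{enumerate}
\end{lemma}

\begin{proof}
The denominator of $A_I(\xi_\lambda)$ is nonzero. A factor of the numerator vanishes precisely when two consecutive entries of the chain are equal and $I$ raises the second but not the first. This proves (1).

For (2), start at the last nonzero entry of the chain and go back to the nearest entry of $\lambda^1$, which may be the starting entry itself. Lower all these entries by one. For each $a$ that has not been used, lower $\lambda^a_n$.

For (3), the element $\lambda$ is determined by $\lambda^1_n$ and the gaps of the chain, which are arbitrary nonnegative integers. There are $m$ gaps between $\lambda^1_r$ and $\lambda^1_{r+1}$, each counted $r$ times in $|\lambda|$, and $\lambda^1_n$ is counted $n$ times. These are the degrees of the generators of $R^+$.
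\end{proof}

\subsection{Cherednik operators}
On Laurent polynomials in $z_1,\dots,z_N$ define $T_l$ by \eqref{eq:DL}, and put
\[
(\varpi f)(z)=f(z_2,\dots,z_N,t^{-1}z_1),\qquad
Y_i=q^{-i}\,T_{i-1}\cdots T_1\,\varpi\,T_{N-1}^{-1}\cdots T_i^{-1}.
\]
Up to a common scalar these are the inverses of the usual Cherednik operators for $\GL_N$, with $q$ and $t$ interchanged. Put $\zeta=(q^{-N},\dots,q^{-1})$, so that $Y_i1=\zeta_i$. We use the following result of Cherednik, see \cite{Ch} and \cite[\S5.2]{Mac2}.

\begin{theorem}[Cherednik]\label{thm:cherednik}
The $Y_i$ commute, and the bilinear form $[f,g]=(f(Y)g)(\zeta)$ is symmetric.
\end{theorem}

The usual statement has $q^NY_i$ and $q^N\zeta$. The rescaling multiplies $[f,g]$ by $q^{-N(\deg f+\deg g)}$ and does not affect the symmetry. It follows that $z_i$ and $Y_i$ are adjoint to each other, and $[f,1]=f(\zeta)$.

In the next lemma $\Psi(u)=\prod_{l=1}^p\frac{u-qz_l}{u-z_l}$. The expression $z+y'-y$ denotes the list $z_1,\dots,z_p$ with $y'$ added and $y$ removed.

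\begin{lemma}\label{lem:chain}
Let $g$ be symmetric in all of its variables except the first. If $g$ has $p+1$ variables, then
\begin{align}
(T_p\cdots T_1g)(z,y')&=\sum_{y\in z+y'}\frac{y'}{y}\,g(y;z+y'-y)\Res_{u=y}\frac{\Psi(u)}{u-y'},\label{eq:a}\\
q^p(T_p^{-1}\cdots T_1^{-1}g)(z,y')&=\sum_{y\in z+y'}g(y;z+y'-y)\Res_{u=y}\frac{\Psi(u)}{u-y'}.\label{eq:b}
\end{align}
If $g$ has $p$ variables, then
\begin{equation}\label{eq:c}
\bigl((1+T_1+T_2T_1+\dots+T_{p-1}\cdots T_1)g\bigr)(z)=\frac1{1-q}\sum_{y\in z}\frac1y\,g(y;z-y)\Res_{u=y}\Psi(u).
\end{equation}
\end{lemma}

\begin{proof}
In two variables we have
\[
(T_1g)(z,y')=\frac{y'-qz}{y'-z}\,g(y';z)+\frac{(1-q)y'}{z-y'}\,g(z;y').
\]
For $qT_1^{-1}=T_1+1-q$ the last numerator is $(1-q)z$. So each left hand side is a combination of the values of $g$ on the right, with coefficients independent of $g$. By the Hecke relations each left hand side is a $q$-eigenvector of $T_1,\dots,T_{p-1}$, hence symmetric in $z$. It is therefore enough to compare the coefficients for $y=y'$ and $y=z_p$.

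Each of these comes from a single term of the expansion. For $y=y'$ every factor transposes. For $y=z_p$ in \eqref{eq:a} and \eqref{eq:b} every factor except the leftmost one transposes. In \eqref{eq:c} every factor of the last summand transposes. Multiplying the coefficients gives the stated residues.
\end{proof}

\subsection{The anti-involution}
Let $\mathcal A$ be the free algebra over $\bbK$ on symbols $\mathsf e_1,\dots,\mathsf e_m,\mathsf d_1,\dots,\mathsf d_m$. It acts on $R^+$, with $\mathsf e_b$ acting as multiplication by $e_1(x^b)$ and $\mathsf d_b$ acting as $D^b_1$. Let $w\mapsto w^\dagger$ be the linear anti-involution that interchanges $\mathsf e_b$ and $\mathsf d_b$.

\begin{proposition}\label{prop:key}
For all $w\in\mathcal A$ we have $(w1)(\xi_0)=(w^\dagger1)(\xi_0)$.
\end{proposition}

\begin{proof}
We may assume that $w$ is a word in the elements that act as $X_b$ and $D_1^b-D_1^{b+1}$. Indeed, these generate $\mathcal A$ and are interchanged by $\dagger$. By Lemma \ref{lem:poly} both sides are then Laurent polynomials in the parameters. So it suffices to treat the Zariski dense set
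\[
t=q^{-\ell},\qquad\tau_a=q^{-K_a},\qquad 0=K_1<K_2<\dots<K_{m+1}=n\ell,
\]
where $\ell$ and the $K_a$ are integers. Put $N=n\ell$ and $k_a=K_{a+1}-K_a$. Cut the list $z_1,\dots,z_N$ into consecutive blocks, called $z^m,\dots,z^1$ from left to right, where $z^a$ has size $k_a$.

Call $x\in\calT$ a \emph{string configuration} if $x^{a+1}_i=q^{-\rho^a_i}x^a_i$ for integers $\rho^a_i\ge0$ with $\sum_i\rho^a_i=k_a$ and $\sum_a\rho^a_i=\ell$. Attach to it the point $z(x)$ with blocks
\[
z^a(x)=\{q^{-j}x^a_i\mid 1\le i\le n,\ 1\le j\le\rho^a_i\}.
\]
Let $\Psi_a$ be the function $\Psi$ of the block $z^a$. By telescoping,
\begin{equation}\label{eq:strings}
\Psi_a(u)=\frac{E_a(u)}{E_{a+1}(u)},\qquad (q-1)\sum_{z\in z^a}z=X_a .
\end{equation}
Say that a polynomial $f(z)$, symmetric in each block, \emph{matches} $\tilde f\in R^+$ if $f(z(x))=\tilde f(x)$ for all string configurations. It suffices to test this for generic $x^1$. By \eqref{eq:strings}, multiplication by $(q-1)\sum_{z\in z^b}z$ and by $X_b$ preserves matching. Let $\mathcal Y_b$ be $q-1$ times the sum of the $Y_i$ over the positions in $z^b$. We claim that $\mathcal Y_bf$ matches $(D^b_1-D^{b+1}_1)\tilde f$.

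Write
\[
Y_i=q^{-N}T_{i-1}\cdots T_1\,\varpi\,(qT_{N-1}^{-1})\cdots(qT_i^{-1})
\]
and read it from the right. The factors $qT_l^{-1}$ inside the block $z^b$ fix $f$. A distinguished variable then leaves $z^b$ and passes the blocks $z^{b-1},\dots,z^1$ by \eqref{eq:b}. It is moved to the front by $\varpi$ and passes $z^m,\dots,z^{b+1}$ by \eqref{eq:a}. After summation over $i$ it is absorbed in $z^b$ by \eqref{eq:c}. In particular $\mathcal Y_bf$ is symmetric in each block. Denote by $y_{a+1}$ the summation variable of the step that belongs to $z^a$, and put $y_1=t^{-1}y_{m+1}$. The factors $y'/y$ and $1/y$ telescope to $1/y_{m+1}$. Since $q^{-N}=t^n$, we obtain
\begin{equation}\label{eq:Ysum}
(\mathcal Y_bf)(z)=-t^{n-1}\sum_{y}\frac{f(z')}{y_1}\Res_{u=y_{b+1}}\Psi_b(u)\prod_{a\ne b}\Res_{u=y_{a+1}}\frac{\Psi_a(u)}{u-y_a},
\end{equation}
where $z'$ has the blocks $z^a+y_a-y_{a+1}$.

Now take $z=z(x)$ with generic $x^1$. By \eqref{eq:strings}, only entries $y_{b+1}$ of $x^{b+1}$ contribute. If $y_a=x^a_{i_a}$, then $y_a\notin z^a$ and
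\[
\frac{\Psi_a(u)}{u-y_a}=\frac{\prod_{j\ne i_a}(u-x^a_j)}{E_{a+1}(u)},
\]
so only entries $y_{a+1}$ of $x^{a+1}$ contribute at the next step. Going around the cycle we see that the sum runs over the $1$-shifts $\bi$, with $y_a=x^a_{i_a}$. The product of the residues is $(y_{b+1}-y_b)\,t^{1-n}A_\bi(x)$.

If $A_\bi(x)\ne0$, then for each $a$ we have $i_a=i_{a+1}$ or $\rho^a_{i_{a+1}}>0$. So $q^\bi x$ is again a string configuration, and $z'=z(q^\bi x)$. Thus \eqref{eq:Ysum} equals
\[
\sum_\bi\frac{y_b-y_{b+1}}{y_1}A_\bi(x)\tilde f(q^\bi x)=\bigl((D^b_1-D^{b+1}_1)\tilde f\bigr)(x),
\]
which proves the claim.

Let $\hat w$ be the word $w$, realized by the operators $(q-1)\sum_{z\in z^b}z$ and $\mathcal Y_b$. By induction $\hat w1$ matches $w1$. Consider the string configuration
\[
x^a_i=q^{-\min\{\max\{K_a,\ \ell(n-i)\},\ \ell(n-i+1)\}} .
\]
Here each $x^a$ is a permutation of $\xi^a_0$, and $z^a(x)=\{q^{-j}\mid K_a<j\le K_{a+1}\}$ is the corresponding block of $\zeta$. Hence $(w1)(\xi_0)=(\hat w1)(\zeta)=[\hat w1,1]$. By Theorem \ref{thm:cherednik} this equals $[1,\widehat{w^\dagger}1]=(w^\dagger1)(\xi_0)$.
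\end{proof}

\section{The polynomials}

\subsection{Existence and duality}
For $\lambda\in L$ and a $1$-shift $\bi$ define
\[
\Theta_{\lambda,\bi}(u_1,\dots,u_m)=\prod_{b=1}^m\prod_{j\ne i_b}\frac{u_b-e_1(\xi^b_\lambda)-(q-1)\xi^b_{\lambda,j}}{(q-1)(\xi^b_{\lambda,i_b}-\xi^b_{\lambda,j})}.
\]
At $u_b=e_1(\xi^b_{\lambda+\bj})$ this polynomial takes the value $\delta_{\bi,\bj}$.

\begin{theorem}\label{thm:duality}
For each $\lambda\in L$ there is a unique $P_\lambda\in R$ with
\[
D^b_1P_\lambda=e_1(\xi^b_\lambda)P_\lambda\quad(1\le b\le m),\qquad P_\lambda(\xi_0)=1 .
\]
It is homogeneous of degree $|\lambda|$. The $P_\lambda$ form a basis of $R$, and those with $\lambda\in L^+$ form a basis of $R^+$. They are self-dual:
\begin{equation}\label{eq:duality}
P_\lambda(\xi_\mu)=P_\mu(\xi_\lambda),\qquad\lambda,\mu\in L .
\end{equation}
Moreover $P_0=1$, and for $\lambda,\lambda+\bi\in L^+$ we have
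\begin{equation}\label{eq:raising}
P_{\lambda+\bi}=A_\bi(\xi_\lambda)^{-1}\,\Theta_{\lambda,\bi}(D^1_1,\dots,D^m_1)\bigl(e_1(x^1)P_\lambda\bigr).
\end{equation}
\end{theorem}

\begin{proof}
Let $\mathcal M=\mathcal A1\subset R^+$. By Proposition \ref{prop:key},
\[
\beta(w1,w'1)=(w^\dagger w'1)(\xi_0)=(w'^\dagger w1)(\xi_0).
\]
The middle expression depends on $w'$ only through $w'1$, and the last one depends on $w$ only through $w1$. So $\beta$ is a well-defined symmetric bilinear form on $\mathcal M$. It satisfies $\beta(wf,g)=\beta(f,w^\dagger g)$ and $\beta(1,g)=g(\xi_0)$.

Using Lemma \ref{lem:points}(1),(2), choose a predecessor for each nonzero element of $L^+$. Define $P_\lambda\in\mathcal M$ recursively by $P_0=1$ and \eqref{eq:raising}. It is homogeneous of degree $|\lambda|$. We claim that
\begin{equation}\label{eq:rep}
\beta(P_\lambda,g)=g(\xi_\lambda),\qquad g\in\mathcal M .
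\end{equation}
This holds for $\lambda=0$. If it holds for $\lambda$, then
\[
\beta(P_{\lambda+\bi},g)=A_\bi(\xi_\lambda)^{-1}\Bigl(D^1_1\bigl(\Theta_{\lambda,\bi}(e_1(x^1),\dots,e_1(x^m))\,g\bigr)\Bigr)(\xi_\lambda)=g(\xi_{\lambda+\bi}).
\]

The space $\mathcal M$ contains all polynomials in the $e_1(x^b)$, and these separate the points $\xi_\lambda$. So the evaluations at these points are linearly independent on $\mathcal M$, and by \eqref{eq:rep} the $P_\lambda$ are linearly independent. By Lemma \ref{lem:points}(3) they form a basis of $R^+$. Hence $\mathcal M=R^+$ and $\beta$ is nondegenerate. In particular \eqref{eq:rep} characterizes $P_\lambda$, and \eqref{eq:raising} holds for every choice of predecessor.

Next,
\[
\beta(D^b_1P_\lambda,g)=\beta(P_\lambda,e_1(x^b)g)=e_1(\xi^b_\lambda)\,\beta(P_\lambda,g),
\]
which gives the eigenvalue equations. Taking $g=1$ in \eqref{eq:rep} gives $P_\lambda(\xi_0)=1$. Taking $g=P_\mu$ gives \eqref{eq:duality} on $L^+$.

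Let $\lambda+1$ be obtained by adding $1$ to all entries. The joint eigenvalues are distinct, so
\[
P_{\lambda+1}=t^{-\binom n2}e_n(x^1)P_\lambda .
\]
We use this relation to define $P_\lambda$ for all $\lambda\in L$. Replacing $\lambda$ by $\lambda+1$ multiplies both sides of \eqref{eq:duality} by $q^{|\mu|}$, so \eqref{eq:duality} holds on $L$. Uniqueness follows because the $P_\lambda$ form a basis of $R$ with distinct joint eigenvalues.
\end{proof}

By \eqref{eq:rep} and nondegeneracy, an element of $R$ that vanishes at all $\xi_\lambda$ is zero.

\subsection{Higher operators and recurrence relations}
Write $\omega_r=(1,\dots,1,0,\dots,0)$ with $r$ ones. Let $\delta_a\in L^+$, $1\le a\le m$, be the label whose chain consists of $a$ ones followed by zeros. Then
\begin{equation}\label{eq:delta}
\xi^c_{\delta_a}=\begin{cases}(qt^{n-1},t^{n-2},\dots,t,\tau_c),&c\le a,\\ (t^{n-1},t^{n-2},\dots,t,q\tau_c),&c>a.\end{cases}
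\end{equation}

\begin{theorem}\label{thm:higher}
For all $\lambda\in L$, $1\le b\le m$ and $1\le r\le n$ we have
\begin{align}
D^b_rP_\lambda&=e_r(\xi^b_\lambda)P_\lambda,\label{eq:eigen}\\
e_r(x^b)P_\lambda&=t^{\binom r2}\sum_{I:\ \lambda+I\in L}d^b_I(\xi_\lambda)A_I(\xi_\lambda)\,P_{\lambda+I},\label{eq:pieri}
\end{align}
where the sum runs over $r$-shifts.
\end{theorem}

\begin{proof}
For $r=n$ equation \eqref{eq:eigen} expresses homogeneity, so let $r<n$. By Proposition \ref{prop:commute} and Theorem \ref{thm:duality}, each $P_\lambda$ is an eigenfunction of $D^b_r$. Evaluate at $\xi_0$ and use \eqref{eq:duality}. The eigenvalue is $\phi(\xi_\lambda)$, where
\[
\phi=t^{\binom r2}\sum_{I:\ 0+I\in L}d^b_I(\xi_0)A_I(\xi_0)P_{0+I}.
\]
All labels in this sum have first component $\omega_r$. There are exactly $m$ labels with this property, and their polynomials span an eigenspace of $D^1_1$. By Lemma \ref{lem:poly} and \cite[\S VI.4]{Mac}, that eigenspace contains $e_r(x^1),\dots,e_r(x^m)$. Hence
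\[
\phi-e_r(x^b)=\sum_c\alpha_ce_r(x^c),\qquad\alpha_c\in\bbK .
\]

By Lemma \ref{lem:linear}, the eigenvalue of $D^b(v)$ on $P_{\delta_a}$ is one of two polynomials in $v$. These are $\prod_i(v-\xi_i)$ for the two vectors $\xi$ in \eqref{eq:delta} with $c=b$. They have different coefficients of $v^{n-1}$, and that coefficient is known from Theorem \ref{thm:duality}. So $\phi-e_r(x^b)$ vanishes at every $\xi_{\delta_a}$.

For $a\ge2$ the points $\xi_{\delta_a}$ and $\xi_{\delta_{a-1}}$ differ only in the component $a$. There the values of $e_r$ differ by
\[
(q-1)(t^{n-1}-\tau_a)\,e_{r-1}(t,\dots,t^{n-2})\ne0 .
\]
Thus $\alpha_a=0$ for $a\ge2$, and then $\alpha_1=0$. This proves \eqref{eq:eigen}.

Evaluate $D^b_rP_\mu=e_r(\xi^b_\mu)P_\mu$ at $\xi_\lambda$ and apply \eqref{eq:duality}. This shows that \eqref{eq:pieri} holds at every $\xi_\mu$, and therefore identically.
\end{proof}

\begin{corollary}
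All the operators $D^b_r$ commute. The $m(n-1)+1$ operators $D^1_n$ and $D^b_r$, $1\le r<n$, are algebraically independent, and their number equals $\dim\calT$. The spin Ruijsenaars--Schneider Hamiltonians $D^1_1,\dots,D^1_n$ are diagonalizable on $R$. Their joint eigenvalues are $e_r(q^{\nu_1}t^{n-1},\dots,q^{\nu_n})$ for integers $\nu_1\ge\dots\ge\nu_n$, with multiplicity
\[
\prod_{i=1}^{n-1}\binom{\nu_i-\nu_{i+1}+m-1}{m-1}.
\]
\end{corollary}

\begin{proof}
A relation between the operators would give an element of $R^+$ that vanishes at all $\xi_\lambda$. The multiplicity counts the chains \eqref{eq:chain} with $\lambda^1=\nu$.
\end{proof}

\section{Orthogonality}

Let $f\mapsto f^*$ be the ring automorphism that inverts all variables and all parameters. We now give the parameters complex values that are multiplicatively independent and satisfy
\[
0<|q|<1,\qquad 1=|\tau_1|>|\tau_2|>\dots>|\tau_{m+1}|=|t|^n>0 .
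\]
By \eqref{eq:raising} all $P_\lambda$ and $P^*_\lambda$ are defined at these values. The set $\calT_c=\{x\in\calT\mid |x^a_i|=|\tau_a|^{1/n}\}$ is a coset of a compact torus. With $dx$ its normalized Haar measure and $\Delta$ as in \eqref{eq:Delta}, put
\[
\langle f\rangle=\int_{\calT_c}f(x)\Delta(x)\,dx .
\]
For $j\ge0$ we write $(u;q)_j=\prod_{l=0}^{j-1}(1-uq^l)$ and $(u;q)_{-j}=1/(uq^{-j};q)_j$.

\begin{theorem}\label{thm:norm}
We have $\langle P_\lambda P^*_\mu\rangle=\delta_{\lambda,\mu}H_\lambda$. With $\xi_0^{m+1}=t\xi_0^1$ and $\lambda^{m+1}=\lambda^1$, the norms are
\begin{align}
H_\lambda&=H_0\prod_{a=1}^m\frac{\prod_{i\ne j}(\xi^a_{0,i}/\xi^a_{0,j};q)_{\lambda^a_i-\lambda^a_j}}{\prod_{i,j}(\xi^{a+1}_{0,i}/\xi^a_{0,j};q)_{\lambda^{a+1}_i-\lambda^a_j}},\label{eq:norm}\\
H_0&=\frac{(n!)^m}{(q;q)_\infty^{m(n-1)}}\prod_{a=1}^m\frac1{(\tau_{a+1}/\tau_a;q)_\infty}\prod_{i=1}^{n-1}\frac1{1-t^i}.\label{eq:H0}
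\end{align}
\end{theorem}

A factor in \eqref{eq:norm} with base point $1$ has a nonpositive index, by \eqref{eq:chain}. So all factors are finite and nonzero.

\begin{proof}
Let $I$ be an $r$-shift. The product $\Delta A_I$ is obtained from \eqref{eq:Delta} by multiplying by $q$ each ratio whose numerator is shifted by $I$ and whose denominator is not. Two things follow. First,
\[
\Delta(x)A_I(x)=\Delta(q^Ix)A_{I^c}(q^Ix).
\]
Second, $\Delta A_I$ is holomorphic near $s^{-I}\calT_c$ for $|q|\le|s|\le1$, because the ratios in its denominator stay inside the unit disc. We may therefore shift the contour. Since $d^b_I$ is invariant under $q^I$, we get
\begin{equation}\label{eq:transpose}
\langle(D^b_rf)g\rangle=\langle f\,\widetilde D^b_rg\rangle,\qquad
(\widetilde D^b_rg)(x)=t^{\binom r2}\sum_Id^b_I(x)A_{I^c}(x)\,g(q^{-I}x).
\end{equation}
Directly from the definitions,
\[
A_I^*=t^{-r(n-r)}A_I,\qquad d^b_I=\tau_b\,(d^b_{I^c})^*,\qquad P_\mu^*(q^{-I}x)=q^{|\mu|}P^*_\mu(q^{I^c}x).
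\]
Hence
\[
\widetilde D^b_rP_\mu^*=t^{\binom n2}\tau_bq^{|\mu|}\,(D^b_{n-r}P_\mu)^*=e_n(\xi^b_\mu)\,e_{n-r}(1/\xi^b_\mu)P^*_\mu=e_r(\xi^b_\mu)P^*_\mu .
\]
The joint eigenvalues are distinct, so \eqref{eq:transpose} gives the biorthogonality.

Divide \eqref{eq:pieri} for $b=1$, $r=n-1$ by $e_n(x^1)$ and apply $*$. This gives
\[
e_1(x^1)P_\mu^*=\sum_{\bi:\ \mu-\bi\in L}A_{\bi^c}(\xi_\mu)P^*_{\mu-\bi}.
\]
Computing $\langle e_1(x^1)P_\lambda P^*_{\lambda+\bi}\rangle$ in two ways, we find
\[
A_\bi(\xi_\lambda)H_{\lambda+\bi}=A_{\bi^c}(\xi_{\lambda+\bi})H_\lambda .
\]
The right hand side of \eqref{eq:norm} satisfies the same recursion, since $(u;q)_{j+1}=(1-uq^j)(u;q)_j$. Both sides of \eqref{eq:norm} are unchanged by $\lambda\mapsto\lambda+1$. So \eqref{eq:norm} follows from Lemma \ref{lem:points}(1),(2).

It remains to compute $H_0$. Let $W_\nu$ be the Macdonald polynomial in $n$ variables at $t=0$, and put $b_\nu=\prod_{i<n}(q;q)_{\nu_i-\nu_{i+1}}$. In the Cauchy identity \cite[\S VI.4]{Mac} we sum over $\nu_n$ first, using $W_{\nu+1}=e_nW_\nu$. This gives
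\[
\prod_{i,j}\frac1{(x^{a+1}_i/x^a_j;q)_\infty}=\frac1{(\tau_{a+1}/\tau_a;q)_\infty}\sum_{\nu:\ \nu_n=0}\frac{W_\nu(x^{a+1})W_\nu(1/x^a)}{b_\nu}.
\]
By \cite[\S VI.9]{Mac}, the mean of $W_\nu(x)W_\mu(1/x)\prod_{i\ne j}(x_i/x_j;q)_\infty$ over the torus is
\[
\delta_{\nu,\mu}\,n!\,b_\nu/(q;q)_\infty^{n-1}.
\]
For $\nu_n=\mu_n=0$ the mean is the same if $e_n(x)$ is held fixed, again because $W_{\nu+1}=e_nW_\nu$. Integrate over $x^m,\dots,x^2$ and then over $x^1$. Since $W_\nu(tx^1)=t^{|\nu|}W_\nu(x^1)$, the remaining sum is $\sum_{\nu_n=0}t^{|\nu|}=\prod_{i<n}(1-t^i)^{-1}$. This proves \eqref{eq:H0}.
\end{proof}

\part{The case $(\SU(n)\times\SU(n),\mathrm{diag}\,\SU(n))$}

\section{Matrix-valued spherical functions}

In this part $m=2$ and $k\ge0$ is an integer. Let $\varepsilon_1,\dots,\varepsilon_n$ be the standard basis of $\bbZ^n$. For $\lambda\in L^+$ put $\nu^1=\lambda^1$ and $\nu^2=\lambda^2-k\varepsilon_n$, and let $L_k$ be the set of $\lambda\in L^+$ with $\nu^1_n\ge\nu^2_n$. Thus $L_k$ consists of the pairs
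\[
\nu^1_1\ge\nu^2_1\ge\dots\ge\nu^1_n\ge\nu^2_n,\qquad \sum_i(\nu^1_i-\nu^2_i)=k,\qquad\nu^1_n\ge0 .
\]
The label $0$ corresponds to $\nu^1_{\circ}=0$ and $\nu^2_{\circ}=-k\varepsilon_n$.

Let $\pi$ be the representation of $\GL_n$ on $S=S^k(\bbC^n)$. Its monomial basis is indexed by the compositions $\rho$ of $k$ into $n$ parts. By Pieri's rule, $L_k$ lists the pairs with $\nu^1_n\geq0$ for which $S$ occurs in $V_{\nu^1}\otimes V_{\nu^2}^*$, and the multiplicity is then one. Choose an equivariant embedding $j$ and an equivariant projection $p$ with $pj=1$, and put
\[
\Phi_\lambda(g_1,g_2)=p\circ\bigl(\pi_{\nu^1}(g_1)\otimes\pi^*_{\nu^2}(g_2)\bigr)\circ j .
\]
On $\SU(n)\times\SU(n)$ these are all the spherical functions of type $S$ studied in \cite{KvPR}. For diagonal $x$ the matrix $\Phi_\lambda(x,1)$ is diagonal. We denote its entries by $\Phi_\lambda(x;\rho)$.

Let $\kappa>0$. On functions $F(x;\rho)$ put $\theta_i=x_i\partial_{x_i}$ and $(\sigma_{ij}F)(x;\rho)=F(x;\rho+\varepsilon_i-\varepsilon_j)$, and define
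\begin{align*}
\Omega^1&=\frac12\sum_i\theta_i^2+\kappa\sum_{i\ne j}\frac{x_i}{x_i-x_j}\theta_i+\sum_{i\ne j}\rho_j(\rho_i+\kappa)\frac{x_ix_j}{(x_i-x_j)^2}(\sigma_{ij}-1),\\
\Omega^1-\Omega^2&=\sum_i\rho_i\theta_i+\sum_{i\ne j}\rho_j(\rho_i+\kappa)\frac{x_j}{x_i-x_j}(\sigma_{ij}-1).
\end{align*}
Note that $\Omega^1-\Omega^2$ has order one. Finally put $\gamma(\nu)=\frac12\sum_i(\nu_i+\kappa(n-i))^2$.

\begin{theorem}\label{thm:limit}
Let $\lambda\in L_k$ and $0<q<1$. Then $P_\lambda$ is regular at $\tau_2=q^{-k}$, $t=q^\kappa$. The limit
\[
F_\lambda(x;\rho)=\lim_{q\to1}P_\lambda(x,q^{-\rho}x)
\]
exists, is a polynomial in $x$, and satisfies $\Omega^bF_\lambda=(\gamma(\nu^b)-\gamma(\nu^b_\circ))F_\lambda$ for $b=1,2$. For $\kappa=1$ we have $F_\lambda(x;\rho)=\Phi_\lambda(x;\rho)$.
\end{theorem}

\begin{proof}
Put $q=e^\epsilon$. The entries $\xi^b_{\lambda,i}=q^{\nu^b_i+\kappa(n-i)}$ are distinct for each $b$. The predecessor constructed in Lemma \ref{lem:points}(2) of a nonzero element of $L_k$ lies in $L_k$, since it does not increase $\sum_{i<n}(\lambda^1_i-\lambda^2_i)$. Let $\lambda$ and $\lambda+\bi$ lie in $L_k$. By interlacing and $\kappa>0$, no factor of $A_\bi(\xi_\lambda)$ vanishes. It is a quotient of equally many factors $1-q^\alpha$ with $\alpha\ne0$, so it is analytic and nonzero at $\epsilon=0$. Regularity of $P_\lambda$ now follows from \eqref{eq:raising}.

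On $(x^1,x^2)=(x,q^{-\rho}x)$ the shift $(i,j)$ multiplies $x_i$ by $q$ and replaces $\rho$ by $\rho+\varepsilon_i-\varepsilon_j$. Its coefficient is
\[
A_{(i,j)}=\prod_{l\ne i}\frac{q^{-\rho_j}x_j-x_l}{x_i-x_l}\prod_{l\ne j}\frac{q^\kappa x_i-q^{-\rho_l}x_l}{q^{-\rho_j}x_j-q^{-\rho_l}x_l},
\]
and $d^2_{(i,j)}=q^{-\rho_j}x_j/x_i$. The coefficient vanishes if $i\ne j$ and $\rho_j=0$, so $D^b_1$ acts on functions $F(x;\rho)$. Expanding in $\epsilon$, with $i\ne j$, we find
\[
A_{(i,i)}=1+\epsilon\kappa\sum_{l\ne i}\frac{x_i}{x_i-x_l}+O(\epsilon^2),\qquad
A_{(i,j)}=\epsilon^2\,\frac{\rho_j(\rho_i+\kappa)x_ix_j}{(x_i-x_j)^2}+O(\epsilon^3).
\]
Since $D^b_11=e_1(\xi^b_0)$, this gives
\begin{align*}
D^b_1&=e_1(\xi^b_0)+\epsilon\sum_i\theta_i+\epsilon^2\Omega^b+O(\epsilon^3),\\
e_1(\xi^b_\lambda)&=e_1(\xi^b_0)+\epsilon|\lambda|+\epsilon^2\bigl(\gamma(\nu^b)-\gamma(\nu^b_\circ)\bigr)+O(\epsilon^3).
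\end{align*}
So on functions that are homogeneous of degree $|\lambda|+1$, each factor of $\Theta_{\lambda,\bi}(D^1_1,D^2_1)$ is analytic in $\epsilon$. By induction $P_\lambda(x,q^{-\rho}x)$ is analytic at $\epsilon=0$, near any $x$ with distinct entries. As it is a polynomial in $x$ of fixed degree, its coefficients converge. The eigenvalue equations follow, and \eqref{eq:raising} becomes
\begin{equation}\label{eq:limraising}
F_{\lambda+\bi}=\text{const}\cdot\prod_{b=1}^2\prod_{j\ne i_b}\bigl(\Omega^b+\gamma(\nu^b_\circ)-\gamma(\nu^b+\varepsilon_j)\bigr)\bigl(e_1(x)F_\lambda\bigr).
\end{equation}
The normalization $P_\lambda(\xi_0)=1$ becomes $F_\lambda(1,\dots,1;k\varepsilon_n)=1$.

Now let $\kappa=1$. On conjugation equivariant functions $\GL_n\to\mathrm{End}(S)$ the Casimir operator $\sum\mathsf E_{ij}\mathsf E_{ji}$ has the radial part
\[
\sum_i\theta_i^2+\sum_{i<j}\frac{x_i+x_j}{x_i-x_j}(\theta_i-\theta_j)-2\sum_{i<j}\frac{x_ix_j}{(x_i-x_j)^2}\ad\pi(\mathsf E_{ij})\ad\pi(\mathsf E_{ji}),
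\]
see \cite{EFK}. The operator $\pi(\mathsf E_{ij})\pi(\mathsf E_{ji})$ multiplies the monomial $\rho$ by $\rho_i(\rho_j+1)$. So on diagonal matrices the radial part equals $2\Omega^1-(n-1)\sum_i\theta_i$. Consequently $\Omega^1$ acts by $\gamma(\nu)-\gamma(0)$ on any equivariant function whose entries are matrix elements of $V_\nu$.

This applies to $\Phi_\lambda(g,1)$ with $\nu=\nu^1$. It also applies to $\Phi_\lambda(1,g^{-1})=\Phi_\lambda(g,1)\pi(g)^{-1}$ with $\nu=\nu^2$; its diagonal entries are $x^{-\rho}\Phi_\lambda(x;\rho)$. From the definitions, $x^\rho\Omega^1x^{-\rho}-\Omega^2$ is a multiplication operator. Applying it to $\Phi_0(x;\rho)=1$ shows that it is the constant $\gamma(\nu^2_\circ)-\gamma(0)$. Hence $\Phi_\lambda$ satisfies the same two eigenvalue equations as $F_\lambda$.

We conclude by induction, starting from $F_0=\Phi_0=1$. The product $\tr(g_1g_2^{-1})\Phi_\lambda$ consists of matrix elements of $(V_{\nu^1}\otimes\bbC^n)\otimes(V_{\nu^2}\otimes\bbC^n)^*$. So it is a combination of the $\Phi_{\lambda+\bj}$ with $\lambda+\bj\in L_k$. The operator in \eqref{eq:limraising} annihilates all of these except $\Phi_{\lambda+\bi}$. Thus $F_{\lambda+\bi}$ is a multiple of $\Phi_{\lambda+\bi}$, and the multiple is $1$ because $\Phi_{\lambda+\bi}(1,1)$ is the identity.
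\end{proof}

\section{Examples}\label{sec:examples}

We keep $m=2$ and write $\tau=\tau_2$.

\subsection{Degree one}
Lemma \ref{lem:linear} gives $P_{\delta_1}$. The relations $P_{\delta_2}(\xi_0)=1$ and $P_{\delta_2}(\xi_{\delta_1})=P_{\delta_1}(\xi_{\delta_2})=1$ then give $P_{\delta_2}$:
\[
P_{\delta_1}=\frac{e_1(x^1)-e_1(x^2)}{1-\tau},\qquad
P_{\delta_2}=\frac{t^{n-1}e_1(x^2)-\tau e_1(x^1)}{(t^n-\tau)(1+t+\dots+t^{n-2})}.
\]
For $n=2$ formula \eqref{eq:norm} reads
\[
\frac{H_{\delta_1}}{H_0}=\frac{(1-q)(t-\tau)}{(1-qt)(1-\tau)} .
\]
In this case $\Delta$ is an Askey--Wilson weight in each set of variables, and the same value is obtained from the first moment of that weight.

\subsection{The spherical functions for $k=1$}
Let $1\le r<n$ and $\lambda=(\omega_r,\omega_{r-1}+\varepsilon_n)$. By the proof of Theorem \ref{thm:higher}, $P_\lambda$ is a combination of $e_r(x^1)$ and $e_r(x^2)$. Its values at $\xi_0$ and $\xi_{\delta_1}$ are known from \eqref{eq:duality}, and they give
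\[
P_\lambda=\frac{e_r(x^1)-e_r(x^2)}{(1-\tau)\,e_{r-1}(t,\dots,t^{n-1})},\qquad
F_\lambda(x;\rho)=\frac1k\binom{n-1}{r-1}^{-1}\sum_i\rho_i\,\theta_ie_r(x)\quad(k\ge1).
\]
Take $k=1$ and a diagonal matrix $s$. Since $\Phi_\lambda(s,s^{-1})=\Phi_\lambda(s^2,1)\pi(s)^{-1}$, the $i$-th entry of this spherical function is
\[
s_i\binom{n-1}{r-1}^{-1}e_{r-1}(s_j^2\mid j\ne i).
\]
The label $0$ gives $s_i^{-1}$. Together these are the columns of the matrix $g_a$ of \cite[\S6.3]{KvPR}, from which the matrix weight of that paper is built.

\end{document}
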